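\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Preprojective algebras of non-symmetrizable Cartan matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be an indecomposable generalized Cartan matrix with Weyl group $W$. When $C$ is symmetrizable, $W$ is known to be realized by tilting ideals of a preprojective algebra. We remove the hypothesis of symmetrizability. For every $C$ whose diagram contains a cycle, hence for every non-symmetrizable $C$, we construct a complete algebra $\Pi$ over an arbitrary field whose cofinite tilting ideals are in bijection with $W$. Their $g$-vector cones are the chambers of the Tits cone, their order is the weak order, and they give an action of the Artin group on the derived category. Every positive real coroot is the dimension vector of a brick. Finally, we show that any finite set of chambers occurs in the $g$-vector fan of a finite dimensional algebra, whereas for non-symmetrizable $C$ no finite dimensional algebra has all of them.
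\end{abstract}

\subjclass[2020]{16G20; 16E35; 20F55}
\keywords{Preprojective algebras; Generalized Cartan matrices; Tilting ideals; Two-term silting complexes; Weyl groups.}

\maketitle

\section{Introduction}

In 2008, Iyama-Reiten \cite{IR} parametrized the tilting ideals of a preprojective algebra of extended Dynkin type by the affine Weyl group. Buan-Iyama-Reiten-Scott \cite{BIRS} extended this to the cofinite tilting ideals for all non-Dynkin quivers. Mizuno \cite{Mi} obtained the counterpart in Dynkin type by means of $\tau$-tilting theory \cite{AIR}, and Kimura-Mizuno \cite{KM} studied the resulting two-term tilting complexes. All these results concern symmetric Cartan matrices.
\medskip

In 2017, Geiss-Leclerc-Schr\"oer \cite{GLS1} attached a preprojective algebra to a symmetrizable generalized Cartan matrix together with a symmetrizer. Their quivers carry a nilpotent loop at each vertex, and the symmetrizer prescribes the orders of nilpotency. Fu-Geng \cite{FG} proved that the Weyl group again parametrizes the cofinite tilting ideals in the non-Dynkin case. Versions without nilpotency relations appear in \cite{GLS2,FM}, where the symmetrizer provides a central element and a grading. The Weyl group, its real roots and its Tits cone are defined for every generalized Cartan matrix \cite{Ka}. This raises the question whether they come from the tilting theory of an algebra when no symmetrizer exists. As far as we know, this case has remained open. One cannot always escape it by changing the matrix: the triangle group with exponents $3,3,4$ is a Weyl group, but not the Weyl group of a symmetrizable matrix of size three.
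\medskip

We answer the question affirmatively. Trees are symmetrizable, so we may suppose that the diagram of $C$ contains a cycle. Our algebra $\Pi=\Pi(C)$ is given by relations of the type used in \cite{GLS1}, with the nilpotency relations left out. Write $e_i$ for its vertex idempotents and put $I_i=\Pi(1-e_i)\Pi$. Our first main result is the following.

\begin{thm}[see Theorems \ref{ideals}, \ref{cofinite} and Proposition \ref{bricks}]\label{main1}
Let $C$ be an indecomposable generalized Cartan matrix whose diagram contains a cycle. For a reduced expression $w=s_{i_1}\cdots s_{i_l}$, the ideal $I_w=I_{i_1}\cdots I_{i_l}$ depends only on $w$. The assignment $w\mapsto I_w$ is a bijection between
\begin{itemize}
\item[(I)] the elements of the Weyl group $W$;
\item[(II)] the cofinite tilting ideals of $\Pi$.
\end{itemize}
Moreover, the following statements hold.
\begin{itemize}
\item[(a)] The summands $I_we_j$ have $g$-vectors $w\omega_j$, where the $\omega_j$ are the fundamental weights.
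\item[(b)] $\Ext^1_\Pi(I_v,I_w)=0$ if and only if $v\le w$ in the right weak order.
\item[(c)] The functors $I_i\Lt_\Pi-$ are autoequivalences of the derived category which satisfy the braid relations of $W$.
\item[(d)] Every positive real coroot is the dimension vector of a finite dimensional $\Pi$-module with endomorphism ring $k$.
\end{itemize}
\end{thm}

Our second main result describes how much of this survives over finite dimensional algebras.

\begin{thm}[see Corollaries \ref{finite} and \ref{nofinite}]\label{main2}
Let $C$ be indecomposable and not symmetrizable.
\begin{itemize}
\item[(a)] Every finite set of chambers of the Tits cone belongs to the $g$-vector fan of some finite dimensional factor algebra of $\Pi$.
\item[(b)] There is no finite dimensional algebra whose $g$-vector fan has all chambers of the Tits cone among its maximal cones.
\end{itemize}
\end{thm}

The ideals $I_w$, and the plan of multiplying them one factor at a time, are taken from \cite{IR,BIRS}. The proofs there rely on the $2$-Calabi-Yau property and the symmetric Euler form, which are not available to us. We use instead a normal form for paths, made possible by the cycle in the diagram, and the fact that the two terms of a presilting complex have no common summand. The language of bimodules over local rings goes back to Dlab-Ringel \cite{DR} and K\"ulshammer \cite{Ku}. In another direction, Heng-Licata \cite{HeL} treat arbitrary Coxeter groups in their symmetric reflection representations by working inside fusion categories.
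\medskip

We also determine all two-term presilting complexes whose class lies in the Tits cone or in its negative. We do not decide whether there are others.
\medskip

Section 2 collects the facts on Weyl groups and two-term complexes that we need. In Section 3 we define $\Pi$ and prove that the ideals $I_i$ are tilting. Section 4 relates $\Pi$ to the Weyl group. In Section 5 we characterize symmetrizability by spectral radii and deduce Theorem \ref{main2}(b).
\medskip

Here are our conventions. The field $k$ is arbitrary, and modules are left modules unless we say otherwise. For an algebra $\Lambda$, we denote by $\per\Lambda$ the homotopy category of bounded complexes of finitely generated projective modules. Unadorned tensor products of $\Pi$-modules are taken over $\Pi$. The spectral radius of a linear map $u$ is written $r(u)$.

\section{Background on Weyl groups and two-term complexes}

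This section fixes notation and records three lemmas.

\subsection{Weyl groups}
Let $C=(c_{ij})_{1\le i,j\le n}$ be a generalized Cartan matrix. Thus $c_{ii}=2$, the numbers $a_{ij}=-c_{ij}$ for $i\ne j$ are non-negative integers, and $a_{ij}=0$ if and only if $a_{ji}=0$. We write $i\sim j$ if $i\neq j$ and $a_{ij}>0$. The resulting simple graph is the \emph{diagram} of $C$. The matrix is \emph{symmetrizable} if there are positive integers $d_i$ with $d_ic_{ij}=d_jc_{ji}$ for all $i,j$.

Let $X=\bigoplus_i\Z\omega_i$, and let $Y=\bigoplus_i\Z\alpha_i^\vee$ be the dual lattice, with $\langle\omega_i,\alpha_j^\vee\rangle=\delta_{ij}$. For $\lambda\in X$ put $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$. The Weyl group $W$ is generated by the involutions
\begin{equation}\label{refl}
s_i\omega_i=-\omega_i+\sum_{j\sim i}a_{ji}\omega_j,\qquad s_i\omega_j=\omega_j\quad(j\ne i).
\end{equation}
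It acts on $Y$ by $s_i\alpha_j^\vee=\alpha_j^\vee-c_{ji}\alpha_i^\vee$. It is a Coxeter group, and we denote its length function by $\ell$. We write $v\le w$ if $\ell(w)=\ell(v)+\ell(v^{-1}w)$; this is the right weak order. The vectors $w\alpha_i^\vee$ are the \emph{real coroots}. The cones spanned by $w\omega_1,\dots,w\omega_n$ are the \emph{chambers}, and their union is the \emph{Tits cone}. Put $\varrho=\sum_i\omega_i$.

\begin{lem}[{\cite[Lemmas 3.7, 3.11 and Exercise 2.1]{Ka}}]\label{kac}
\begin{itemize}
\item[(a)] Each real coroot is positive or negative. The coroot $w\alpha_i^\vee$ is positive if and only if $\ell(ws_i)>\ell(w)$.
\item[(b)] The reflection $s_i$ permutes the positive real coroots different from $\alpha_i^\vee$.
\item[(c)] $C$ is symmetrizable if and only if $a_{i_1i_2}a_{i_2i_3}\cdots a_{i_mi_1}=a_{i_2i_1}a_{i_3i_2}\cdots a_{i_1i_m}$ for every cycle $i_1\sim\cdots\sim i_m\sim i_1$.
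\end{itemize}
\end{lem}

Since $(w\mu)_i=\langle\mu,w^{-1}\alpha_i^\vee\rangle$, part (a) has the following consequences. If all $\mu_j\ge0$ and $\ell(s_iw)>\ell(w)$, then $(w\mu)_i\ge0$. The number $(w\varrho)_i$ is never zero, and it is positive exactly when $\ell(s_iw)>\ell(w)$. In particular, $w\varrho$ determines $w$.

\begin{lem}\label{game}
Let $\lambda\in X$, and suppose that $(s_{i_{m-1}}\cdots s_{i_1}\lambda)_{i_m}<0$ for $1\le m\le l$. Then $s_{i_1}\cdots s_{i_l}$ is a reduced expression.
\end{lem}

\begin{proof}
By Lemma \ref{kac}(a), it is enough to show that $\beta=s_{i_1}\cdots s_{i_{m-1}}\alpha_{i_m}^\vee$ is positive for each $m$. We use induction on $m$, the case $m=1$ being clear. The induction hypothesis for $s_{i_1}\lambda$ shows that $\beta'=s_{i_1}\beta$ is positive. We have $\langle s_{i_1}\lambda,\beta'\rangle<0<\langle s_{i_1}\lambda,\alpha_{i_1}^\vee\rangle$, so $\beta'\ne\alpha_{i_1}^\vee$. Now Lemma \ref{kac}(b) applies.
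\end{proof}

\subsection{Two-term complexes}
Let $\Lambda$ be a semiperfect algebra. A \emph{two-term complex} is an object of $\per\Lambda$ isomorphic to a complex $Q=(Q^{-1}\to Q^0)$. We always choose the differential in the radical. The complex is \emph{presilting} if $\Hom(Q,Q[1])=0$. It is \emph{silting} if in addition it generates $\per\Lambda$ as a thick subcategory. Its \emph{$g$-vector} is its class $[Q]=[Q^0]-[Q^{-1}]$ in $K_0(\per\Lambda)$. A module is \emph{tilting} if it has a projective resolution which is a two-term silting complex.

If $\Lambda$ is finite dimensional, the $g$-vectors of the indecomposable summands of a basic two-term silting complex form a basis of $K_0(\per\Lambda)$. The cones spanned by these bases are the maximal cones of the \emph{$g$-vector fan}, see \cite{AI,AIR}.

The next observation is well known from \cite{AIR}.

\begin{lem}\label{common}
Let $Q,Q'$ be two-term complexes with $\Hom(Q,Q'[1])=0$. Then $Q^{-1}$ and $Q'^{\,0}$ have no nonzero common direct summand.
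\end{lem}

\begin{proof}
Every map $Q^{-1}\to Q'^{\,0}$ is a sum of two maps, each of which factors through one of the differentials. Hence every such map lies in the radical.
\end{proof}

\section{The preprojective algebra of a generalized Cartan matrix}

In this section and the next, the diagram of $C$ is connected and contains a cycle. We first define the algebra and then construct its basic tilting modules.

Put $R_i=k[[x_i]]$ and $R=\prod_iR_i$. For an edge $i\sim j$, embed $L=k[[t]]$ in $R_i$ by $t\mapsto x_i^{a_{ji}}$ and in $R_j$ by $t\mapsto x_j^{a_{ij}}$. Define
$$M_{ij}=R_i\otimes_LR_j,\qquad \gamma_{ij}=1\otimes1\in M_{ij},\qquad M=\bigoplus_{i\sim j}M_{ij},$$
where the sum is over ordered pairs. The elements $\gamma_{ij}x_j^s$ with $0\le s<a_{ij}$ form a basis of $M_{ij}$ as a left $R_i$-module. Choose signs $\varepsilon_{ij}=-\varepsilon_{ji}\in\{\pm1\}$. In the tensor algebra $T=T_R(M)$ consider the elements
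\begin{equation}\label{mesh}
\rho_i=\sum_{j\sim i}\varepsilon_{ij}\sum_{s=0}^{a_{ji}-1}x_i^{a_{ji}-1-s}\,\gamma_{ij}\,\gamma_{ji}\,x_i^{s}.
\end{equation}
The element $\gamma_{ij}\gamma_{ji}$ commutes with $k[[x_i^{a_{ji}}]]$. Hence each inner sum commutes with this subring and, by telescoping, with $x_i$. So $\rho_i$ commutes with $R_i$.

\begin{defn}
Write $T/(\rho_1,\dots,\rho_n)=\bigoplus_{d\ge0}\Pi_d$, graded by tensor degree. The \emph{preprojective algebra} of $C$ is $\Pi=\prod_{d\ge0}\Pi_d$. An ideal of $\Pi$ is \emph{cofinite} if it contains $\Pi_{\ge N}=\prod_{d\ge N}\Pi_d$ for some $N$.
\end{defn}

The radical of $\Pi$ is $\prod_ix_iR_i\times\Pi_{\ge1}$, and $\Pi$ is semiperfect. Its indecomposable projective modules are $P_i=\Pi e_i$, and their tops $S_i$ are one-dimensional. We identify $K_0(\per\Pi)$ with $X$ by $[P_i]=\omega_i$. The \emph{dimension vector} of a finite dimensional module $B$ is $\sum_i(\dim e_iB)\alpha_i^\vee\in Y$. There is an anti-automorphism $*$ of $\Pi$ which fixes $R$ and exchanges $\gamma_{ij}$ with $\gamma_{ji}$, because this rule fixes each $\rho_i$.

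\begin{rem}
The relations $x_i^{a_{ji}}\gamma_{ij}=\gamma_{ij}x_j^{a_{ij}}$ and $\rho_i=0$ are the cyclic derivatives of $\sum_{i\sim j}\varepsilon_{ij}x_i^{a_{ji}}\gamma_{ij}\gamma_{ji}$. Potentials of this kind go back to Hernandez-Leclerc \cite{HL}, see also \cite{GLS1}.
\end{rem}

\begin{exm}\label{triangle}
Let
$$C=\begin{pmatrix}2&-1&-2\\-1&2&-1\\-1&-1&2\end{pmatrix}.$$
Its Weyl group is the triangle group with exponents $3,3,4$, in the representation of Vinberg-Kac \cite{VK}. We have
$$x_1\gamma_{12}=\gamma_{12}x_2,\qquad x_2\gamma_{23}=\gamma_{23}x_3,\qquad x_3^2\gamma_{31}=\gamma_{31}x_1.$$
Thus the cycle $z=\gamma_{12}\gamma_{23}\gamma_{31}$ satisfies $x_1^2z=zx_1$. No assignment of positive degrees to the loops makes these relations homogeneous.
\end{exm}

Orient a cycle of the diagram, and join the remaining vertices to it by a forest oriented towards the cycle. This gives a map $f$ on the vertices such that
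\begin{equation}\label{f}
i\sim f(i)\quad\text{and}\quad f(f(i))\ne i\qquad\text{for all }i.
\end{equation}
A \emph{letter} from $i$ to $j$ is an element $\gamma_{ij}x_j^s$ with $0\le s<a_{ij}$. A \emph{word} is a composable product of letters, possibly empty. The words of length $d$ starting at $i$ form a basis of the left $R_i$-module $e_iM^{\otimes d}$. Consider the two-letter words
$$u_i=\gamma_{if(i)}\cdot\gamma_{f(i)i}\,x_i^{a_{f(i)i}-1}.$$
We call a word \emph{normal} if it contains none of the $u_i$.

\begin{lem}\label{normal}
The normal words of length $d$ starting at $i$ form a basis of the left $R_i$-module $e_i\Pi_d$.
\end{lem}

\begin{proof}
We follow the pattern of the diamond lemma \cite{Be}. Order the letters totally, so that for each $i$ the last letter of $u_i$ is the largest letter ending at $i$. Compare words of equal length lexicographically from the right. After changing the sign of $\rho_i$ if necessary, we have $\rho_i=u_i+\sigma_i$. Here $\sigma_i$ is a left $R_i$-linear combination of two-letter words whose last letter is smaller than that of $u_i$.

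Moving a coefficient to the left through a product only changes the letters to its left. Hence, for words $m$ and $m'$, the element $m\rho_im'$ equals $mu_im'$ plus a left $R$-linear combination of smaller words. We call $mu_im'$ its \emph{leading word}. Since $\rho_i$ commutes with $R_i$, the elements $m\rho_im'$ span the ideal $(\rho_1,\dots,\rho_n)$ as a left $R$-module.

Suppose that two of these elements come from different occurrences of the $u_i$ in the same leading word $u$. By (\ref{f}), the last letter of $u_i$ is never the first letter of a $u_j$. So the occurrences are disjoint, say $u=mu_im'u_jm''$. The difference of the two elements is
$$m\rho_im'u_jm''-mu_im'\rho_jm''=m\sigma_im'\rho_jm''-m\rho_im'\sigma_jm''.$$
Both terms on the right are left $R$-linear combinations of spanning elements with leading words smaller than $u$.

There are finitely many words of length $d$. By induction on the order, the ideal is therefore spanned in degree $d$ by one element for each word that is not normal, having that word as its leading word. These elements and the normal words are related to the basis of all words by a unitriangular matrix. The assertion follows.
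\end{proof}

Let $E_i=R_i$, regarded as a $\Pi$-bimodule through the projection $\Pi\to R_i$.

\begin{prop}\label{resolution}
There is an exact sequence
\begin{equation}\label{res}
0\longrightarrow P_i\xrightarrow{\ \varphi\ }\bigoplus_{j\sim i}P_j^{a_{ji}}\xrightarrow{\ \psi\ }P_i\longrightarrow E_i\longrightarrow0,
\end{equation}
where $\varphi(p)=(\varepsilon_{ij}\,p\,x_i^{a_{ji}-1-s}\gamma_{ij})_{j,s}$ and $\psi((p_{j,s}))=\sum_{j,s}p_{j,s}\gamma_{ji}x_i^s$. Moreover, $\Ext^d_\Pi(E_i,\Pi)=0$ for $d\ne2$, and $\Ext^2_\Pi(E_i,\Pi)\cong E_i$ as right modules.
\end{prop}

\begin{proof}
It is enough to prove exactness in each tensor degree. The degree $d+1$ part of the ideal of relations is the degree $d$ part multiplied by $M$, plus the sum of the $M^{\otimes(d-1)}\rho_j$. Hence
$$\Pi_{d-1}e_i\longrightarrow\Pi_d\otimes_RMe_i\longrightarrow\Pi_{d+1}e_i\longrightarrow0$$
is exact, where the first map is multiplication by $\rho_i$. Using the left basis $\gamma_{ji}x_i^s$ of $M_{ji}$, we obtain exactness of (\ref{res}) except at its first term.

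One component of $\varphi$ is $p\mapsto\pm p\gamma_{if(i)}$. By (\ref{f}), the letter $\gamma_{if(i)}$ is not the last letter of any $u_j$. So this component sends distinct normal words to distinct normal words, up to sign. It is injective by Lemma \ref{normal}.

Applying $\Hom_\Pi(-,\Pi)$ to the three projective terms gives $e_i\Pi\to\bigoplus(e_j\Pi)^{a_{ji}}\to e_i\Pi$. Up to signs and the substitution $s\mapsto a_{ji}-1-s$, this is the image of the same three terms under $*$. It is therefore a resolution of the right module $E_i$.
\end{proof}

The image of $\psi$ is contained in $I_i=\Pi(1-e_i)\Pi$. Hence $\Pi/I_i=E_i$.

\begin{lem}\label{extend}
Let $I$ be a cofinite ideal. Then every homomorphism $I\to\Pi$ of left modules is right multiplication by a unique element of $\Pi$. In particular, its image lies in $I$.
\end{lem}

\begin{proof}
The images of the $\Pi_{\ge d}$ give a finite filtration of $\Pi/I$ by finitely generated $R$-modules. So $\Pi/I$ has a finite filtration with factors among the $E_i$ and $S_i$. Proposition \ref{resolution} and the sequence $0\to E_i\to E_i\to S_i\to0$ show that $\Hom(-,\Pi)$ and $\Ext^1(-,\Pi)$ vanish on all these factors. Thus the restriction $\Hom(\Pi,\Pi)\to\Hom(I,\Pi)$ is bijective.
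\end{proof}

\begin{thm}\label{simple}
The ideal $I_i$ is a tilting module, and $F_i=I_i\Lt-$ is an autoequivalence of the derived category of $\Pi$. It preserves $\per\Pi$ and acts on $K_0(\per\Pi)=X$ as $s_i$.
\end{thm}

\begin{proof}
We have $I_ie_j=P_j$ for $j\ne i$, and (\ref{res}) gives
\begin{equation}\label{exchange}
0\longrightarrow P_i\longrightarrow\bigoplus_{j\sim i}P_j^{a_{ji}}\longrightarrow I_ie_i\longrightarrow0.
\end{equation}
So $I_i$ has a two-term resolution and generates $\per\Pi$. By Proposition \ref{resolution},
$$\Ext^1_\Pi(I_i,I_i)\cong\Ext^2_\Pi(E_i,I_i)\cong E_i\otimes I_i=I_i/I_i^2=0.$$
By Lemma \ref{extend}, right multiplication identifies $\Pi$ with $\End_\Pi(I_i)^{\rm op}$. A bimodule with these properties induces a derived equivalence which preserves perfect complexes \cite{Ri,Ke}. The last assertion follows by comparing (\ref{exchange}) with (\ref{refl}).
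\end{proof}

\section{Connection with the Weyl group}

We now study the composites of the functors $F_i$. The main point is to decide when they preserve two-term complexes.

\subsection{Reflections of two-term presilting complexes}
Let $Q$ be a two-term presilting complex of class $\lambda$. By Lemma \ref{common}, the multiplicity of $P_i$ is $\max(\lambda_i,0)$ in $Q^0$ and $\max(-\lambda_i,0)$ in $Q^{-1}$. We use this repeatedly.

\begin{lem}\label{reflect}
Let $Q$ be a two-term presilting complex of class $\lambda$.
\begin{itemize}
\item[(a)] If $\lambda_i\ge0$, then $F_iQ$ is a two-term presilting complex of class $s_i\lambda$.
\item[(b)] If $\lambda_i\le0$, then $F_i^{-1}Q$ is a two-term presilting complex of class $s_i\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
Only the number of terms needs to be checked. We have $F_iP_j\cong P_j$ for $j\ne i$. By (\ref{exchange}), $F_iP_i$ is a complex of projectives in degrees $-1,0$. Applying $F_i^{-1}$ to (\ref{exchange}) shows that $F_i^{-1}P_i$ is a complex of projectives in degrees $0,1$.

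In case (a), $P_i$ does not occur in $Q^{-1}$. So $F_iQ$ is the cone of a map $Q^{-1}\to F_iQ^0$, and it has terms only in degrees $-1,0$. In case (b), $P_i$ does not occur in $Q^0$. So $F_i^{-1}Q$ is the cone of a map $F_i^{-1}Q^{-1}\to Q^0$, with the same conclusion.
\end{proof}

\begin{prop}\label{unique}
Let $w=s_{i_1}\cdots s_{i_l}$ be a reduced expression, let $\mu\in X$ have non-negative coordinates, and put $P=\bigoplus_jP_j^{\mu_j}$. Up to isomorphism,
\begin{itemize}
\item[(a)] $F_{i_1}\cdots F_{i_l}P$ is the only two-term presilting complex of class $w\mu$;
\item[(b)] $F_{i_1}^{-1}\cdots F_{i_l}^{-1}P[1]$ is the only two-term presilting complex of class $-w\mu$.
\end{itemize}
\end{prop}

\begin{proof}
We prove (a) by induction on $l$. A two-term presilting complex of class $\mu$ has $Q^{-1}=0$ and $Q^0\cong P$. This settles the case $l=0$. For $l>0$, put $i=i_1$ and $v=s_iw$. Then $(v\mu)_i\ge0$ and $(w\mu)_i\le0$. By Lemma \ref{reflect}, the functors $F_i$ and $F_i^{-1}$ give mutually inverse bijections between the isomorphism classes of two-term presilting complexes of class $v\mu$ and those of class $w\mu$. This completes the induction. For (b), exchange the roles of $F_i$ and $F_i^{-1}$.
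\end{proof}

\subsection{Tilting ideals}
For a module $N$ which is finitely generated over $R$, we call $\sum_i\operatorname{rank}_{R_i}e_iN$ its \emph{rank}. The rank is additive on short exact sequences.

\begin{thm}\label{ideals}
Let $w=s_{i_1}\cdots s_{i_l}$ be a reduced expression.
\begin{itemize}
\item[(a)] The ideal $I_w=I_{i_1}\cdots I_{i_l}$ depends only on $w$, and multiplication gives an isomorphism $I_{i_1}\Lt\cdots\Lt I_{i_l}\cong I_w$ in the derived category of bimodules.
\item[(b)] $I_w$ is a cofinite tilting ideal, $[I_we_j]=w\omega_j$, and $\Pi/I_w$ has rank at least $l$.
\item[(c)] $\Ext^1_\Pi(I_v,I_w)=0$ if and only if $v\le w$.
\item[(d)] The functors $F_i$ satisfy the braid relations up to isomorphism.
\end{itemize}
\end{thm}

\begin{proof}
\textbf{Step 1:} We prove (b) and the isomorphism in (a) for a fixed reduced expression.
\medskip

We use induction on $l$. Put $i=i_1$, $v=s_iw$ and $I=I_{i_2}\cdots I_{i_l}$. By induction, $I$ has a two-term silting resolution $Q$ of class $v\varrho$. Since $h=(v\varrho)_i>0$, we have $E_i\otimes Q^{-1}=0$ and $E_i\otimes Q^0\cong E_i^h$. Hence $E_i\Lt I$ is concentrated in degree zero, where it is $I/I_iI\cong E_i^h$. The triangle
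$$I_i\Lt I\longrightarrow I\longrightarrow E_i\Lt I\longrightarrow (I_i\Lt I)[1]$$
now shows that $I_i\Lt I\cong I_iI$. It also follows that $\Pi/I_iI$ has larger rank than $\Pi/I$.

By Lemma \ref{reflect}(a) and Theorem \ref{simple}, the module $I_iI\cong F_iQ$ is tilting. Its summand $I_iIe_j\cong F_i(Ie_j)$ has class $s_iv\omega_j$. Finally, each $I_j$ contains $\Pi_{\ge1}$, so the product contains $\Pi_{\ge l}$.
\medskip

\textbf{Step 2:} The ideal does not depend on the reduced expression.
\medskip

Let $I$ and $I'$ come from two reduced expressions of $w$. Both have class $w\varrho$, so they are isomorphic as left modules by Proposition \ref{unique}. Lemma \ref{extend} gives $I'\subseteq I$ and $I\subseteq I'$. This completes (a). Applying (a) to the two reduced expressions of the longest element of a finite dihedral standard parabolic subgroup gives (d).
\medskip

\textbf{Step 3:} We prove (c).
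\medskip

If $v\le w$, then $I_w\cong I_v\Lt I_{v^{-1}w}$ by (a). Therefore $\Ext^1(I_v,I_w)\cong\Ext^1(\Pi,I_{v^{-1}w})=0$.

For the converse we use induction on $\ell(v)$. Let $v\ne1$, and choose $i$ with $\ell(s_iv)<\ell(v)$. Then $(v\varrho)_i<0$, so $P_i$ occurs in degree $-1$ of the resolution of $I_v$. By Lemma \ref{common}, it does not occur in degree $0$ of the resolution of $I_w$. Thus $(w\varrho)_i<0$ and $\ell(s_iw)<\ell(w)$. Applying $F_i^{-1}$ gives $\Ext^1(I_{s_iv},I_{s_iw})=0$. By induction $s_iv\le s_iw$, and hence $v\le w$.
\end{proof}

Since $I_i^2=I_i$, we have $I_iI_w=I_w$ whenever $\ell(s_iw)<\ell(w)$. So every product of the ideals $I_i$ is one of the $I_w$. The next result characterizes these ideals intrinsically.

\begin{thm}\label{cofinite}
The map $w\mapsto I_w$ is a bijection from $W$ to the set of cofinite ideals of $\Pi$ which are tilting as left modules.
\end{thm}

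\begin{proof}
The map is injective because $[I_w]=w\varrho$.

Let $I$ be a cofinite tilting ideal, and let $Q_0$ be its two-term resolution. As long as the class of $Q_{m-1}$ has a negative coordinate $i_m$, put $Q_m=F_{i_m}^{-1}Q_{m-1}$. Each $Q_m$ is a two-term silting complex by Lemma \ref{reflect}(b). By Lemma \ref{game}, the expression $w_m=s_{i_1}\cdots s_{i_m}$ is reduced. Thus $I\cong I_{w_m}\Lt Q_m$.

Taking $H^0$, we see that $I$ is a factor module of a finite direct sum of copies of $I_{w_m}$. Lemma \ref{extend} gives $I\subseteq I_{w_m}$. By Theorem \ref{ideals}(b), $m$ is at most the rank of $\Pi/I$, which is finite. So the process stops.

When it stops, $Q_m$ is a projective module which generates $\per\Pi$. Hence $\add I=\add I_{w_m}$. Lemma \ref{extend}, applied to $I$, now gives $I_{w_m}\subseteq I$.
\end{proof}

\subsection{Bricks and finite dimensional factor algebras}
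Put $F_w=I_w\Lt-$.

\begin{prop}\label{bricks}
For every $w$ and $i$ there is a finite dimensional module $B_{w,i}$ with $\End_\Pi(B_{w,i})=k$ and with the following property.
\begin{itemize}
\item[(a)] If $w\alpha_i^\vee$ is positive, then $F_wS_i\cong B_{w,i}$ and $B_{w,i}$ has dimension vector $w\alpha_i^\vee$.
\item[(b)] If $w\alpha_i^\vee$ is negative, then $F_wS_i\cong B_{w,i}[1]$ and $B_{w,i}$ has dimension vector $-w\alpha_i^\vee$.
\end{itemize}
\end{prop}

\begin{proof}
The anti-automorphism $*$ sends $I_w$ to $I_{w^{-1}}$. So $I_w$ has a two-term presilting resolution as a right module, and $e_i\Pi$ occurs in only one of its terms. It follows that $I_w\Lt S_i$ is a finite dimensional module placed in degree $0$ or $-1$.

The Euler characteristic of $e_jI_w\Lt S_i$ is the coefficient of $[e_i\Pi]$ in $[e_jI_w]$. This coefficient is $\langle w^{-1}\omega_j,\alpha_i^\vee\rangle=\langle\omega_j,w\alpha_i^\vee\rangle$, which determines both the degree and the dimension vector. The endomorphism ring is that of $S_i$, because $F_w$ is an equivalence.
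\end{proof}

Together with Theorems \ref{simple}, \ref{ideals} and \ref{cofinite}, this proves Theorem \ref{main1}.

\begin{cor}\label{finite}
For every finite subset $W_0$ of $W$ there is a finite dimensional factor algebra $A$ of $\Pi$, with $n$ simple modules, whose $g$-vector fan has the chambers indexed by $W_0$ among its maximal cones.
\end{cor}

\begin{proof}
Let $A$ be the quotient of $\Pi$ by the common annihilator of the $S_i$ and of the $B_{w,i}$ with $w\in W_0$. Fix $w\in W_0$. Let $Q_j$ be the two-term resolution of $I_we_j$, and put $\overline Q_j=A\otimes Q_j$. Maps between finitely generated projective $A$-modules lift to $\Pi$, so $\bigoplus_j\overline Q_j$ is presilting. It generates $\per A$, so it is silting. Since $[\overline Q_j]=w\omega_j$, it remains to show that $\overline Q_j$ is indecomposable.

We have $\Hom_A(\overline Q_j,B_{w,i}[d])=\Hom_\Pi(Q_j,B_{w,i}[d])$. Applying $F_w^{-1}$, we find that the sum of these spaces over all $i$ and $d$ is one-dimensional. Hence in any decomposition of $\overline Q_j$ into two summands, one summand $U$ has $\Hom_A(U,B_{w,i}[d])=0$ for all $i$ and $d$. Then $\langle[U],w\alpha_i^\vee\rangle=0$ for all $i$, so $[U]=0$. Lemma \ref{common} gives $U=0$.
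\end{proof}

\section{A characterization of symmetrizable Cartan matrices}

In this section we show that Corollary \ref{finite} fails for $W_0=W$ when $C$ is not symmetrizable, whichever finite dimensional algebra is used. Spectral radii are taken for the action of $W$ on $Y\otimes\R$.

We use the following theorem of Birkhoff \cite{Bi}. If a linear map preserves a closed convex cone which has non-empty interior and contains no line, then its spectral radius is one of its eigenvalues.

\begin{thm}\label{radius}
A generalized Cartan matrix is symmetrizable if and only if $r(w)=r(w^{-1})$ for all $w\in W$.
\end{thm}

\begin{proof}
Suppose that $d_ic_{ij}=d_jc_{ji}$. The form $(\alpha_i^\vee,\alpha_j^\vee)=c_{ij}/d_j$ is symmetric and $W$-invariant, and $W$ acts trivially on its radical. So $w$ and $w^{-1}$ have the same eigenvalues.

Now suppose that $C$ is not symmetrizable, and choose a shortest cycle violating Lemma \ref{kac}(c). It has no chord, since a chord would split it into two shorter cycles, one of which violates the condition. Number its vertices $1\sim2\sim\cdots\sim m\sim1$, where $m\ge3$, and put $c=s_1\cdots s_m$.

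The span $V$ of $\alpha_1^\vee,\dots,\alpha_m^\vee$ is stable under $W'=\langle s_1,\dots,s_m\rangle$, and $W'$ acts trivially on $(Y\otimes\R)/V$. So the spectral radii of $c^{\pm1}$ may be computed on $V$. Let $B=(b_{ij})$ be the $m\times m$ matrix with zero diagonal and $b_{ij}=a_{ji}$ for $i\neq j$. Then $s_i$ replaces the $i$th coordinate of $v\in V$ by $(Bv)_i-v_i$. The numbers
$$p=b_{12}b_{23}\cdots b_{m1},\qquad q=b_{21}b_{32}\cdots b_{1m}$$
are different.
\medskip

\textbf{Step 1:} We compute the characteristic polynomial $\chi$ of $c$ on $V$.
\medskip

Write $B=B^++B^-$ as the sum of its upper and lower triangular parts. Applying $s_m,\dots,s_1$ in turn gives $(1-B^+)cv=-(1-B^-)v$. Therefore
$$\chi(t)=\det\big((t+1)-tB^+-B^-\big).$$
The permutations contributing to this determinant are the matchings of the cycle and its two rotations. A matching with $h$ edges contributes a constant multiple of $t^h(t+1)^{m-2h}$. The rotations contribute $-pt^{m-1}$ and $-qt$. Hence
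\begin{equation}\label{defect}
\chi(t)-t^m\chi(1/t)=(q-p)(t^{m-1}-t).
\end{equation}

\textbf{Step 2:} We show that $r(c)>1$.
\medskip

The matrix $B$ is non-negative and irreducible. All its row sums are at least $2$. Since $p\ne q$, one of them is larger than $2$. So $r(B)>2$. As $B^+$ is nilpotent, $r(tB^++B^-)/t$ tends to zero as $t\to\infty$. By continuity there is $t_0>1$ with $r(t_0B^++B^-)=t_0+1$. By the Perron-Frobenius theorem, $t_0+1$ is an eigenvalue of $t_0B^++B^-$. Thus $\chi(t_0)=0$.
\medskip

\textbf{Step 3:} We show that $r(c)\ne r(c^{-1})$.
\medskip

Let $Z$ be the set of $v\in V$ such that $uv$ has non-negative coordinates for all $u\in W'$. It is a closed convex $W'$-stable cone containing no line.

Suppose that $v$ and $Bv-2v$ have positive coordinates. If $\ell(us_i)>\ell(u)$, then
$$us_iv=uv+(Bv-2v)_i\,u\alpha_i^\vee\ge uv$$
coordinatewise, by Lemma \ref{kac}(a). By induction on the length, $v\in Z$. Such vectors $v$ form an open set, which contains the Perron-Frobenius eigenvector of $B$. So $Z$ has non-empty interior.

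By Birkhoff's theorem, $r(c)$ is an eigenvalue of $c$ and $r(c^{-1})$ is an eigenvalue of $c^{-1}$. If both were equal to $t$, then $\chi(t)=\chi(1/t)=0$. Since $t>1$ and $m\ge3$, this contradicts (\ref{defect}).
\end{proof}

For a matrix $G$, let $\|G\|$ be the largest absolute value of its entries.

\begin{lem}\label{bound}
Let $A$ be a finite dimensional algebra with $n$ simple modules, and let $U=\bigoplus_{i=1}^nU_i$ be a basic two-term silting complex. Let $G$ be the matrix whose columns are the $g$-vectors of the $U_i$, in the basis of indecomposable projective modules. Then
$$\|G^{-1}\|\le n\,(\dim A)\,\|G\|.$$
\end{lem}

\begin{proof}
Let $P$ be an indecomposable projective module. By \cite{AI}, there is a triangle
$$P\longrightarrow U'\longrightarrow U''\longrightarrow P[1]$$
with $U',U''\in\add U$ whose middle map lies in the radical. The outer maps are then a minimal left and a minimal right $\add U$-approximation. So the multiplicity of $U_i$ in $U'$ is at most $\dim\Hom(P,U_i)$, and its multiplicity in $U''$ is at most $\dim\Hom(U_i,P[1])$.

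By Lemma \ref{common}, each term of $U_i$ has at most $n\|G\|$ indecomposable summands. Thus both multiplicities are at most $n(\dim A)\|G\|$. Since $[P]=[U']-[U'']$, their differences are the entries of $G^{-1}$.
\end{proof}

\begin{cor}\label{nofinite}
Let $A$ be a finite dimensional algebra, and fix any isomorphism $K_0(\per A)\cong X$. If every chamber of the Tits cone is a maximal cone of the $g$-vector fan of $A$, then $C$ is symmetrizable.
\end{cor}

\begin{proof}
The primitive generators of the chamber indexed by $w$ are the vectors $w\omega_j$. So its matrix $G$ is the matrix of $w$ on $X$, up to a fixed change of basis and a permutation of the columns. By Lemma \ref{bound}, there is a constant $K$ such that $\|w^{-1}\|\le K\|w\|$ on $X$ for all $w$. Transposing gives $\|w\|\le K\|w^{-1}\|$ on $Y$.

Apply this to the powers $w^m$ and take $m$th roots. We get $r(w)\le r(w^{-1})$ for every $w$, and hence equality. Theorem \ref{radius} finishes the proof.
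\end{proof}

Corollaries \ref{finite} and \ref{nofinite} together prove Theorem \ref{main2}.

\begin{exm}
Take the matrix of Example \ref{triangle} and $c=s_1s_2s_3$. The characteristic polynomials of $c$ and $c^{-1}$ on $Y$ are
$$t^3-3t^2-2t+1\qquad\text{and}\qquad t^3-2t^2-3t+1.$$
Their largest roots are approximately $3.49$ and $2.91$. By Theorem \ref{ideals} and Proposition \ref{bricks}, the dimensions of the bricks $B_{c^m,i}$ grow at the first exponential rate, while the $g$-vectors of the tilting ideals $I_{c^m}$ grow at the second. Lemma \ref{bound} rules out this behaviour over a finite dimensional algebra.
\end{exm}

\end{document}
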